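\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Transcendence of canonical heights beyond polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman asked when the multiplicative canonical height $\hat H_f(a)$ of a rational map $f$ is algebraic, and conjectured that $\hat h_f(a)$ is zero or transcendental. For polynomials, Nguyen and Xie answered the question and obtained irrationality results towards the conjecture. We extend their criterion to non-polynomial maps and points attracted by a superattracting fixed point of sufficiently large local degree. For instance, if $f(z)=z^5+1/z$, then $\hat H_f(a)$ is transcendental for every nonzero rational $a$, and $\hat h_f(a)$ is irrational for almost all rational $a$. The conjecture itself remains open. In our setting the height of an orbit grows exponentially faster than its logarithmic proximity to the fixed point, so no single auxiliary polynomial suffices. The new ingredient is a zero estimate along orbits for polynomials of exponentially growing degree.
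\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\Qbar(z)$ have degree $d\geq 2$, let $\hat h_f$ be its canonical height, and put $\hat H_f=\exp(\hat h_f)$. Two questions of Silverman on the values of these functions are recorded in \cite{Ngu}.

\begin{conjecture}[Silverman]\label{conj}
For $a\in\bP^1(\Qbar)$, the number $\hat h_f(a)$ is zero or transcendental.
\end{conjecture}

\begin{problem}[Silverman]\label{prob}
Determine when $\hat H_f(a)$ is algebraic.
\end{problem}

A polynomial is \emph{integrable} if it is conjugate to $z^d$ or to plus or minus a Chebyshev polynomial; both questions are easy in that case. For the other polynomials, Becker and Bergweiler \cite{BB} proved that values of the B\"ottcher coordinate at algebraic points are transcendental. Nguyen \cite{Ngu} treated products of such values. He thereby solved Problem~\ref{prob} for polynomials and found many irrational canonical heights. Xie \cite{Xie}, and independently Bell and Nguyen (see \cite[\S1.3]{Xie}), determined exactly which products are algebraic when the degrees are equal.

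These proofs depend on the total ramification of a polynomial at infinity. We know of no earlier transcendence or irrationality theorem for the canonical height of a map in $\Qbar(z)$ that has no exceptional point and is not a Latt\`es map. This paper gives such theorems. Recall that a point is \emph{exceptional} if it is fixed and totally ramified under some iterate. We regard $\Qbar$ as a subfield of $\C$. The letter $e$ always denotes a local degree.

\begin{definition}
For $2\le e\le d$, let $\cR_{d,e}$ be the set of $f\in\Qbar(z)$ of degree $d$, with a zero of order exactly $e$ at $0$, such that
\begin{itemize}
\item if $e<d$, then $f$ has no exceptional point;
\item if $e=d$, then the polynomial $1/f(1/z)$ is not integrable.
\end{itemize}
A pair $(f,a)\in\cR_{d,e}\times\bP^1(\Qbar)$ is \emph{attracted} if $a$ is not preperiodic and $f^k(a)\to0$ in $\bP^1(\C)$.
\end{definition}

Write $f=A/Q$ in lowest terms with $Q(0)=1$, and put
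\begin{equation}\label{eq:Psi}
\Psi_f(z)=\prod_{k\geq0}Q(f^k(z))^{1/d^{k+1}}\in 1+z\Qbar[[z]],\qquad\text{so that}\quad \Psi_f^d=Q\cdot(\Psi_f\circ f).
\end{equation}
For an attracted pair, let $\theta_f(a)$ be a $d^k$-th root of $\Psi_f(f^k(a))$, where $k$ is large. By \eqref{eq:Psi}, it is well defined up to a factor in $\Qbar^*$. Up to such a factor, $|\theta_f(a)|$ is the exponential of the local canonical height of $a$ at the given archimedean place.

For maps of the same degree and points that are not preperiodic, we call $(f_1,a_1)$ and $(f_2,a_2)$ \emph{equivalent} if the orbit of $(a_1,a_2)$ under $(f_1,f_2)$ is not Zariski dense in $(\bP^1)^2$. This is an equivalence relation, since algebraic correspondences can be composed. For $r\geq1$ consider the condition
\begin{equation}\tag{$\ast_r$}
(2r+1)\,(200\log d)^{r-1}\,\log(d/e)<\log d .
\end{equation}
It implies $(\ast_{r'})$ for $r'\leq r$. Condition $(\ast_1)$ says that $e^3>d^2$. For fixed $r$ and $d-e$, condition $(\ast_r)$ holds for all large $d$.

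\begin{theorem}\label{thm:main}
Let $(f_1,a_1),\ldots,(f_r,a_r)$ be attracted pairs with $f_i\in\cR_{d,e}$. Assume one of the following:
\begin{itemize}
\item[(a)] $(\ast_r)$ holds;
\item[(b)] $r=2$, $e^8>d^7$, and the $f_i$ and $a_i$ are real.
\end{itemize}
Let $n_1,\ldots,n_r\in\Z$. Then $\theta_{f_1}(a_1)^{n_1}\cdots\theta_{f_r}(a_r)^{n_r}$ is algebraic if and only if
$$\sum_{i\in J}n_i\hat h_{f_i}(a_i)=0$$
for every equivalence class $J\subseteq\{1,\ldots,r\}$.
\end{theorem}

When $e=d$, condition (a) always holds, and we recover the algebraicity criterion of \cite{Ngu,Xie} at an archimedean place.

To pass to global heights we need to know the contribution of the finite places. We say that $(f,a)$ has \emph{algebraic finite part} if their contribution to $\hat H_f(a)$ is algebraic. This is automatic when $f$ has good reduction everywhere; see \S\ref{sec:heights}. The first corollary concerns Problem~\ref{prob}.

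\begin{corollary}\label{cor:H}
Let $K$ be a number field of degree $r$, and let $f\in K(z)$ have degree $d$ and no exceptional point. Let $a\in\bP^1(K)$ be not preperiodic, with algebraic finite part. Suppose that at each archimedean place the orbit of $a$ converges to a fixed point of local degree $e$, and that $(\ast_r)$ holds. Then $\hat H_f(a)$ is transcendental.
\end{corollary}

The second concerns Conjecture~\ref{conj}.

\begin{corollary}\label{cor:h}
In Theorem~\ref{thm:main}, suppose that the pairs are defined over $\Q$, are pairwise inequivalent, and have algebraic finite part. Then no nontrivial $\Q$-linear combination of $\hat h_{f_1}(a_1),\ldots,\hat h_{f_r}(a_r)$ is the logarithm of an algebraic number. In particular, at most one of these heights is rational.
\end{corollary}

In the following family all the hypotheses can be checked.

\begin{corollary}\label{cor:ex}
Let $f(z)=z^n+1/z$ with $n$ odd.
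\begin{itemize}
\item[(i)] If $n\geq3$, then $\hat H_f(a)$ is transcendental for every $a\in\Q^*$.
\item[(ii)] If $n$ is large in terms of $r$, the same holds for every nonzero totally real $a$ of degree at most $r$.
\item[(iii)] If $n\geq5$, the set of $a\in\Q$ with $\hat h_f(a)\in\Q$ has density zero when $\Q$ is ordered by height. Moreover, at least one of $\hat h_f(1)$ and $\hat h_f(3)$ is irrational.
\end{itemize}
\end{corollary}

These results fall short of Silverman's questions in two ways. We prove irrationality of logarithmic heights, with exceptions, rather than transcendence. We also need a superattracting point of large local degree.

We now describe the proof, which belongs to Mahler's method. The $k$-th point of an attracted orbit has height about $d^k$ and lies at distance about $\exp(-ce^k)$ from the origin. If $e=d$, one auxiliary polynomial vanishes on a whole tail of the orbit, and the classification of invariant subvarieties finishes the argument. This is the approach of \cite{Ngu}. Xie's general algebraicity criterion \cite{Xie} likewise assumes that the logarithmic proximity is a positive proportion of the height.

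If $e<d$, that proportion tends to zero. The degree of the auxiliary polynomial must then grow like a power of $(d/e)^k$, and each polynomial is known to vanish at only finitely many points of the orbit. Zariski density alone gives no contradiction.

In one variable this difficulty is familiar from generalized Mahler equations; see Becker \cite{Bec}, T\"opfer \cite{Top} and Nishioka \cite{Nis}. The case $r=1$ of our theorem is close to those results, and we claim no new method for it. We also take from that literature the resultant of a polynomial with its pullback.

Several variables are needed both for number fields and for irrationality. For them we prove a quantitative form of Zariski density (Proposition~\ref{prop:zero}): for infinitely many $k$, the $k$-th point of the orbit lies on no hypersurface whose degree and logarithmic height add up to at most $\exp(\epsilon k)$. Its proof combines Dobrowolski's theorem with the action of roots of unity in B\"ottcher coordinates. Such local arguments have been used for other purposes by Schmidt \cite{Sch} and by Saleh and Yap \cite{SY}.

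\section{Notation and preliminary results}

The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on the maps, the initial points, the exponents $n_i$ and a fixed number field $K\subset\C$. They never depend on the parameters $k$, $L$ and $X$ below.

\subsection{Heights}\label{sec:heights}
Let $F$ be a homogeneous lift of $f\in K(z)$. For a place $v$ of $K$, put $G_{F,v}(x)=\lim d^{-k}\log\|F^k(x)\|_v$. If $\tilde a\in K^2$ lifts $a$, then
$$[K:\Q]\,\hat h_f(a)=\sum_v [K_v:\Q_v]\,G_{F,v}(\tilde a);$$
see \cite[Chapter~5]{Sil}. Changing the lifts or the coordinate over $\Qbar$ multiplies $\exp G_{F,v}(\tilde a)$ by an algebraic number. At a finite place of good reduction, $G_{F,v}=\log\|\cdot\|_v$ for a suitable lift, so $\exp G_{F,v}(\tilde a)$ is algebraic.

For $f=A/Q\in\cR_{d,e}$, take the lift with $F(z,1)=(A(z),Q(z))$, and write $F^k(z,1)=Q_k(z)\,(f^k(z),1)$. Then
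\begin{equation}\label{eq:iterate}
\Psi_f^{d^k}=Q_k\cdot(\Psi_f\circ f^k).
\end{equation}
Hence $G_F(z,1)=\log|\Psi_f(z)|$ for small $z\in\C$, which justifies the description of $|\theta_f(a)|$ in the introduction. The degree and the height of $F^k$ are $O(d^k)$.

For a nonzero polynomial $P$ over $\Qbar$, let $\deg P$ be its total degree and $h(P)$ the projective logarithmic height of its coefficients. Its \emph{size} is $s(P)=\deg P+h(P)$. When estimating values, we scale $P$ so that one coefficient is $1$.

\begin{lemma}\label{lem:size}
The following hold for nonconstant polynomials over $K$ in a fixed number of variables.
\begin{itemize}
\item[(a)] Every factor $P_1$ of $P$ over $\Qbar$ satisfies $s(P_1)\le Cs(P)$.
\item[(b)] Suppose that $P_1$ is irreducible over $K$ and does not divide $P_2$. Then the ideal $(P_1,P_2)$ contains a nonzero polynomial that is free of any prescribed variable, has degree at most $\deg P_1\deg P_2$, and has size at most $C(s(P_1)\deg P_2+s(P_2)\deg P_1)$.
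\item[(c)] If $x$ has coordinates in $K$ and $P(x)\neq0$, then
$$\log|P(x)|\geq-C(s(P)+h(x)\deg P).$$
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (c) are Gelfond's lemma and Liouville's inequality \cite[Chapter~1]{BG}. In (b), take $P_1$ or $P_2$ if one of them is free of the variable. Otherwise take their resultant and estimate the Sylvester determinant at each place.
\end{proof}

\subsection{Local expansions}
Call $S\in K[[w_1,\ldots,w_r]]$ \emph{globally bounded} if all its conjugates converge near $0$ and $D\,S(Dw)$ has coefficients in $\cO_K$ for some positive integer $D$. We write $\ord S$ for the least total degree of a term of $S$.

\begin{lemma}\label{lem:bounded}
Let $f\in\cR_{d,e}$, and let $K$ be large enough. Then $\Psi_f^{\pm1}$ is globally bounded. There is also a globally bounded series $\psi_f$ of order $1$ with $f(\psi_f(w))=\psi_f(w^e)$.
\end{lemma}
\begin{proof}
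Let $m\geq2$ and let $U\in K(z)$ satisfy $U(0)=1$. Every conjugate of $\Pi=\prod_k(U\circ f^k)^{1/m^{k+1}}$ converges near $0$. After a rescaling of $z$, we have $f\in mz^2\cO_K[[z]]$ and $U\in1+m^2z\cO_K[[z]]$. Since $(1+m^2x)^{1/m}\in1+mx\Z[[x]]$, the operation $S\mapsto(U\cdot(S\circ f))^{1/m}$ preserves $1+mz\cO_K[[z]]$. Its iterates starting from $1$ tend to $\Pi$, so $\Pi^{\pm1}$ is globally bounded.

The choice $(m,U)=(d,Q)$ gives $\Psi_f$. If $f=bz^e+\cdots$, the choice $(m,U)=(e,f/(bz^e))$ gives the B\"ottcher coordinate $\phi_f=b^{1/(e-1)}z\Pi$. Its compositional inverse is the required $\psi_f$.
\end{proof}

In particular, an attracted pair satisfies $\log|f^k(a)|=-ge^k+O(1)$ as $k\to\infty$, for some $g>0$.

\begin{lemma}\label{lem:trans}
For $f\in\cR_{d,e}$, the series $\Psi_f$ is transcendental over $\C(z)$.
\end{lemma}
\begin{proof}
If $e=d$, then $\Psi_f$ is a constant multiple of $z/\phi_f(z)$, and $\phi_f$ is transcendental by \cite{BB}.

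Let $e<d$, and suppose that $\C(z,\Psi_f)$ is the function field of a smooth projective curve $Z$, with $\pi:Z\to\bP^1$ given by $z$. By \eqref{eq:Psi}, there is $u:Z\to Z$ of degree $d$ with $\pi\circ u=f\circ\pi$. Put $D=\dv\Psi_f+\pi^*[\infty]$, a divisor of positive degree. From \eqref{eq:Psi} and
\begin{equation}\label{eq:divQ}
\dv Q=f^*[\infty]-d[\infty]
\end{equation}
we get $u^*D=dD$. So the support of $D$ is finite, nonempty and equal to its preimage under $u$. Any point $x$ in it is therefore fixed by some $u^l$, with local degree $d^l$. Then $f^l$ fixes $\pi(x)$ with the same local degree. Hence $\pi(x)$ is exceptional, a contradiction.
\end{proof}

\subsection{Invariant subvarieties}
Suppose that $f_1,\ldots,f_r$ have degree at least $2$ and that none is conjugate to a power, signed Chebyshev or Latt\`es map. Then every irreducible periodic subvariety for $(f_1,\ldots,f_r)$ is a product of points and curves, with respect to a partition of the coordinates. See \cite{MS}, \cite{GNY}, and \cite[\S1.2]{Xie} for this formulation. Latt\`es maps have no superattracting point, so the result covers $\cR_{d,e}$. Applying it to the positive-dimensional components of an orbit closure gives the following.

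\begin{proposition}\label{prop:MS}
If attracted pairs $(f_i,a_i)$ with $f_i\in\cR_{d,e}$ are pairwise inequivalent, then the orbit of $(a_1,\ldots,a_r)$ is Zariski dense in $(\bP^1)^r$.
\end{proposition}

\begin{lemma}\label{lem:equiv}
Let $(f_1,a_1)$ and $(f_2,a_2)$ be equivalent attracted pairs with $f_i\in\cR_{d,e}$.
\begin{itemize}
\item[(a)] Suppose that $f_1^k(a_1)\to0$ at some place of $\Qbar$. Then at that place the orbit of $a_2$ converges to a cycle, along which the local degrees of $f_2$ have geometric mean $e$.
\item[(b)] There are positive integers $m,n$ such that $m\hat h_{f_1}(a_1)=n\hat h_{f_2}(a_2)$ and $\theta_{f_1}(a_1)^m\theta_{f_2}(a_2)^{-n}$ is algebraic.
\end{itemize}
\end{lemma}
\begin{proof}
Replace $(a_1,a_2)$ by an iterate, and normalize a periodic curve in the orbit closure. We get a smooth projective curve $Z$ over $\Qbar$, a point $x\in Z(\Qbar)$, and nonconstant maps $u:Z\to Z$ and $\pi_i:Z\to\bP^1$ with $\pi_i\circ u=f_i^l\circ\pi_i$ and $\pi_i(x)=a_i$.

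At the place in (a), the orbit of $x$ approaches the finite forward invariant set $\pi_1^{-1}(0)$, so it converges to a cycle. After increasing $l$, it converges to a fixed point $o$. The local degree of $u$ at $o$ equals that of $f_i^l$ at $\pi_i(o)$, for both $i$. This proves (a).

For (b), use the given archimedean place, so that $\pi_1(o)=\pi_2(o)=0$. Since $u$ is ramified, $Z\cong\bP^1$. Put $m=\deg\pi_2$ and $n=\deg\pi_1$. The identity for heights follows from $\hat h_{f_i}(a_i)=\deg(\pi_i)\,\hat h_u(x)$.

Let $\eta\in\Qbar(Z)$ have divisor $m\pi_1^*[\infty]-n\pi_2^*[\infty]$, with $\eta(o)=1$. Consider the germ $\Phi=\eta\,(\Psi_{f_1}\circ\pi_1)^m(\Psi_{f_2}\circ\pi_2)^{-n}$ at $o$. By \eqref{eq:iterate}, and by \eqref{eq:divQ} for $f_i^l$, the quotient $\Phi^{d^l}/(\Phi\circ u)$ is a rational function with divisor $0$. Its value at $o$ is $1$, so $\Phi^{d^l}=\Phi\circ u$. If $\Phi-1$ had finite order $j>0$ at $o$, this would give $j=e^lj$. Hence $\Phi=1$, and evaluation at $u^k(x)$ for large $k$ proves (b).
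\end{proof}

\section{A zero estimate along orbits}

Let $(f_i,a_i)$, for $1\le i\le r$, be attracted pairs with $f_i=A_i/Q^{(i)}\in\cR_{d,e}$. No inequality between $d$ and $e$ is needed in this section. Put $\bff=(f_1,\ldots,f_r)$ and $\mathbf z_k=\bff^k(a_1,\ldots,a_r)$. Assume that $K$ contains the $a_i$ and the coefficients of the $f_i$ and $\psi_{f_i}$. For $\rho\in K[z_1,\ldots,z_r]$, put
$$\rho^*=(\rho\circ\bff)\prod_iQ^{(i)}(z_i)^{\deg\rho}\in K[z_1,\ldots,z_r].$$
Clearing the denominators of $\rho\circ\bff^j$ in the same way gives a polynomial of size at most $Cd^js(\rho)$.

\begin{proposition}\label{prop:zero}
Suppose that $\{\mathbf z_k\}$ is Zariski dense, and let
$$0<\epsilon<\epsilon_r:=\frac{\log d}{(200\log d)^{r-1}}.$$
Then, for infinitely many $k$, no nonzero $\rho\in K[z_1,\ldots,z_r]$ with $s(\rho)\le\exp(\epsilon k)$ vanishes at $\mathbf z_k$.
\end{proposition}

The main point is that a long chain of hypersurfaces of small size, each mapped into the next, must contain a repetition.

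\begin{lemma}\label{lem:chain}
Let $X$ be sufficiently large, and put $m=\lceil10\log_2X\rceil$. Let $\rho_0,\ldots,\rho_{4m}\in K[z_1,\ldots,z_r]$ be irreducible of size at most $X$, with $\rho_i\mid\rho_{i+1}^*$ for $i<4m$. Suppose that $\rho_0(0)=0$ and that no variable divides $\rho_0$. Then two of the $\rho_i$ are proportional.
\end{lemma}
\begin{proof}
Write $\psi(w)=(\psi_{f_1}(w_1),\ldots,\psi_{f_r}(w_r))$ and $R_i=\rho_i\circ\psi\in K[[w]]$. Integer powers of $w$ are taken coordinatewise. The hypothesis gives $R_i(w)\mid R_{i+1}(w^e)$, and hence
\begin{equation}\label{eq:divides}
R_0(w)\mid R_i(w^{e^i})\qquad(0\le i\le 4m).
\end{equation}
Let $S$ be an irreducible factor of $R_0$ in the factorial ring $\C[[w]]$.

\emph{Step 1: the terms of low degree in $S$ lie on a line.}
Put $N=e^{4m}$. Let $\Gamma$ be the group of $r$-tuples of $N$-th roots of unity, acting by scaling the variables. Every translate of $S$ divides $R_{4m}(w^N)$, which has order at most $NX$. So the stabilizer $H$ of the ideal $(S)$ has index at most $NX$ in $\Gamma$.

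The group $H$ acts by a character on the line $(S)/(w_1,\ldots,w_r)(S)$. Averaging against that character, we may assume that $S$ is an eigenvector for $H$. The differences of the exponents occurring in $S$ then lie, modulo $N$, in the annihilator of $H$. This is a subgroup of $(\Z/N\Z)^r$ of order at most $NX$.

Put $M=\lfloor\sqrt{N/(4X)}\rfloor$. Two linearly independent integer vectors of sup norm at most $M$ have a nonzero $2\times2$ minor of absolute value at most $2M^2$. Modulo $N$ they therefore generate a group of order at least $N^2/(2M^2)>NX$. It follows that the exponents of $S$ of total degree at most $M$ are collinear. Note also that
\begin{equation}\label{eq:M}
M/e^m\geq e^m/(3\sqrt X)\geq X^9.
\end{equation}

\emph{Step 2: contact with cosets of a subtorus.}
The Newton polyhedron of a series is the convex hull of its exponents plus $\R_{\geq0}^r$; it is additive under products. The polyhedra of $R_0$ and $\rho_0$ coincide, since $\psi$ multiplies each variable by a unit. So the vertices of the polyhedron of $S$ have total degree at most $X$. There are at least two, because $S$ is not a unit and is divisible by no variable. The difference of two vertices has both positive and negative entries.

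Thus the line of Step 1 has a primitive direction $\mu=\mu^+-\mu^-$, where $\mu^+$ and $\mu^-$ are nonnegative, have disjoint supports, and have coordinate sums $|\mu^\pm|$ between $1$ and $X$. Put $\omega_l=|\mu^-|$, $|\mu^+|$ or $1$ according as $\mu_l>0$, $\mu_l<0$ or $\mu_l=0$. Then $\omega\cdot\mu=0$.

For $\gamma\in\C^*$ let $\cC(\gamma)=\{\xi\in(\C^*)^r:\xi^\mu=\gamma\}$. Say that a polynomial $\rho$ \emph{osculates} $\cC(\gamma)$ if
$$\ord_t\ \rho\bigl(\psi(\xi_1t^{\omega_1},\ldots,\xi_rt^{\omega_r})\bigr)\geq X^9\qquad\text{for all }\xi\in\cC(\gamma).$$
The polynomials with this property form an ideal.

The part of $S$ of degree at most $M$ is a monomial times a Laurent polynomial in $w^\mu$ with at least two terms. Let $\gamma$ be a nonzero root of that Laurent polynomial. Then $S(\xi_1t^{\omega_1},\ldots,\xi_rt^{\omega_r})=O(t^M)$ for $\xi\in\cC(\gamma)$. As $\mu$ is primitive, the $e^i$-th power map sends $\cC(\gamma)$ onto $\cC(\gamma^{e^i})$. By \eqref{eq:divides} and \eqref{eq:M},
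\begin{equation}\label{eq:osc}
\rho_i\ \text{osculates}\ \cC(\gamma^{e^i})\qquad(0\le i\le m).
\end{equation}

For $\rho\neq0$, let $\rho^\circ$ be the sum of the terms of least $\omega$-weight in $\rho\circ\psi$. It is obtained from the corresponding part of $\rho$ by substituting $\psi_{f_l}'(0)w_l$ for $z_l$. Hence $s(\rho^\circ)\le Cs(\rho)$, and the weight of $\rho^\circ$ is at most $X\deg\rho$. If $\deg\rho\le X^2$ and $\rho$ osculates a coset, then $\rho^\circ$ must vanish on that coset.

\emph{Step 3: $\gamma$ is a root of unity.}
By \eqref{eq:osc}, the irreducible binomial $w^{\mu^+}-\gamma^{e^i}w^{\mu^-}$ divides $\rho_i^\circ\in K[w]$. Take $i=0$ and apply automorphisms of $\C$ over $K$. This shows that $\gamma$ is algebraic of degree at most $X$ over $K$. Taking $i=m$ and using Lemma~\ref{lem:size}(a), we get $h(\gamma)\le CX/e^m\le CX^{-9}$.

By Dobrowolski's theorem \cite{Dob}, a nonzero algebraic number of degree $D$ that is not a root of unity has height at least $c/D^2$. So $\gamma$ is a root of unity. Its degree is at most $CX$, so its order is at most $CX^2$.

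\emph{Step 4: conclusion.}
For $i\geq\log_2(CX^2)$, the numbers $\gamma^{e^i}$ all have the same order, so they are conjugate over $\Q$. Among any $[K:\Q]+1$ of them, two are conjugate over $K$. Thus there are $i<j\le m$ and an automorphism of $\C$ over $K$ taking $\gamma^{e^i}$ to $\gamma^{e^j}$. Osculation is a condition on formal coefficients, and $R_i\in K[[w]]$. Hence both $\rho_i$ and $\rho_j$ osculate $\cC(\gamma^{e^j})$.

Suppose they are not proportional, and choose $l$ with $\mu_l\neq0$. Lemma~\ref{lem:size}(b) gives a nonzero $\rho\in(\rho_i,\rho_j)$ that is free of $z_l$ and has degree at most $X^2$. Then $\rho^\circ$ is free of $w_l$ and vanishes on $\cC(\gamma^{e^j})$. But forgetting the $l$-th coordinate maps this coset onto $(\C^*)^{r-1}$. So $\rho^\circ=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Suppose the conclusion fails. By Lemma~\ref{lem:size}(a), for every large $k$ there is an irreducible $\rho^{(k)}\in K[z_1,\ldots,z_r]$ of size at most $C\exp(\epsilon k)$ that vanishes at $\mathbf z_k$. If $r=1$, this gives $cd^k\le h(\mathbf z_k)\le C\exp(\epsilon k)$, which is impossible. We now use induction on $r\geq2$; note that $\epsilon<1/200$.

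Fix a large $k$. Put $X=\exp(3\epsilon k)$ and $m=\lceil10\log_2X\rceil$, so that $4m\le60\log X\le k$. The polynomials $\rho_i=\rho^{(k+i)}$, for $0\le i\le4m$, have size at most $X$. No variable divides $\rho_0$, because the coordinates of $\mathbf z_k$ are nonzero. Also $\rho_0(0)=0$. Indeed, a nonzero constant term has absolute value at least $\exp(-CX)$, whereas the other terms contribute at most $\exp(CX-ce^k)$ at $\mathbf z_k$, and $X=o(2^k)$.

Suppose that $\rho_i\mid\rho_{i+1}^*$ for all $i<4m$. By Lemma~\ref{lem:chain}, $\rho_i$ and $\rho_j$ are proportional for some $i<j$. The divisibilities then show that $\rho_i\cdots\rho_{j-1}$ vanishes at $\mathbf z_n$ for every $n\geq k+i$. This contradicts Zariski density.

Hence $\rho_i\nmid\rho_{i+1}^*$ for some $i<4m$. Both polynomials vanish at $\mathbf z_{k+i}$. Lemma~\ref{lem:size}(b) gives a nonzero polynomial in $z_1,\ldots,z_{r-1}$, of size at most $CX^2$, that vanishes there. Pulling it back by $\bff^i$, we obtain a nonzero polynomial in $z_1,\ldots,z_{r-1}$ that vanishes at $\mathbf z_k$. Its size is at most
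$$Cd^{4m}X^2\le X^{65\log d}=\exp(195\,\epsilon k\log d).$$
This holds for every large $k$, and $195\,\epsilon\log d<\epsilon_{r-1}$. So the induction hypothesis for the first $r-1$ pairs is contradicted.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Auxiliary polynomials}
Let $x(w)$ be an $(r+1)$-tuple of algebraically independent, globally bounded series in $r$ variables over $K$. For a nonzero polynomial $P$ over $K$, put $T(P)=\ord P(x(w))$. This is finite, and it is additive under products.

For $k$ in some infinite set, suppose given $w_k\in\C^r$ with
\begin{equation}\label{eq:points}
\log|w_{k,i}|=-g_ie^k+O(1),\qquad x(w_k)\in K^{r+1},\qquad h(x(w_k))\le Cd^k,
\end{equation}
where $g=(g_1,\ldots,g_r)$ has positive entries.

\begin{lemma}\label{lem:aux}
The following hold for large $L$ and $k$.
\begin{itemize}
\item[(a)] There is $P\neq0$ with $\deg P\le L$, $s(P)\le CL^{1+1/r}$ and $T(P)\geq cL^{1+1/r}$.
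\item[(b)] For any $P$ with $P(x(w_k))\neq0$, we have $T(P)\,e^k\le C(d^k\deg P+s(P))$.
\item[(c)] There are constants $C_1,C_2$ with the following property. Let $P$ be as in \textup{(a)} and put $T=T(P)$. Let $0<\Delta\le1$ satisfy $|\mu\cdot g|\geq\Delta$ for all nonzero $\mu\in\Z^r$ of sup norm at most $C_1T$. If $\Delta e^k\geq C_2T$, then $P(x(w_k))\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Vanishing to order $T_0$ imposes at most $T_0^r$ linear equations on at least $L^{r+1}/(r+1)!$ unknowns. After clearing denominators, the coefficients of these equations are algebraic integers whose conjugates are bounded by $C^{L+T_0}$. Apply Siegel's lemma \cite[\S2.9]{BG} with $T_0=\lceil cL^{1+1/r}\rceil$.

(b) Schwarz's lemma on a fixed polydisc gives
$$\log|P(x(w_k))|\le Cs(P)-cT(P)e^k.$$
Compare this with Lemma~\ref{lem:size}(c).

(c) Write $P(x(w))=\sum b_\lambda w^\lambda$. Since $s(P)\le CT$, each $b_\lambda$ has height at most $C(T+|\lambda|)$. So $\bigl|\log|b_\lambda|\bigr|\le C(T+|\lambda|)$ whenever $b_\lambda\neq0$. Among these $\lambda$, let $\lambda_0$ minimize $\lambda\cdot g$, and put $\delta_\lambda=(\lambda-\lambda_0)\cdot g$. Then $|\lambda|\le C(T+\delta_\lambda)$. For a suitable $C_1$, it follows that $\delta_\lambda\geq\Delta$ for all $\lambda\ne\lambda_0$. Therefore
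$$\sum_{\lambda\neq\lambda_0}\left|\frac{b_\lambda w_k^\lambda}{b_{\lambda_0}w_k^{\lambda_0}}\right|
\le\sum_{\lambda\neq\lambda_0,\ b_\lambda\neq0}\exp\bigl(CT-(e^k-C)\delta_\lambda\bigr)
\le\exp\bigl(CT-\tfrac12\Delta e^k\bigr).$$
This is less than $1$ when $C_2$ is large.
\end{proof}

\subsection{Reduction to a dense orbit}
The group $\C^*/\Qbar^*$ is uniquely divisible. By Lemma~\ref{lem:equiv}(b), if $i$ and $j$ are equivalent, then in this group $\theta_{f_i}(a_i)$ is the power of $\theta_{f_j}(a_j)$ with rational exponent $\hat h_{f_i}(a_i)/\hat h_{f_j}(a_j)$. This proves the ``if'' part of the theorem.

For the converse, keep one pair from each class and clear the denominators of the exponents. The hypotheses are preserved, since $e^8>d^7$ implies $(\ast_1)$. By Proposition~\ref{prop:MS}, the orbit $\{\mathbf z_k\}$ is now Zariski dense. It remains to show that the product is transcendental when the $n_i$ are not all zero.

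Suppose it is algebraic. After a common iteration, the orbit lies in a small polydisc about $0$. Put
$$\Psi(z)=\prod_i\Psi_{f_i}(z_i)^{n_i},\qquad B(z)=\prod_iQ^{(i)}(z_i)^{n_i},\qquad\text{so that}\quad\Psi\circ\bff=\Psi^d/B.$$
By Lemma~\ref{lem:trans} and specialization of all variables but one, $\Psi$ is transcendental over $\C(z_1,\ldots,z_r)$.

We may assume that $\Psi(\mathbf z_0)\in K$. By \eqref{eq:iterate}, $\Psi(\mathbf z_k)$ lies in $K$ and has height $O(d^k)$. Thus \eqref{eq:points} holds with $x(z)=(z,\Psi(z))$ and $w_k=\mathbf z_k$.

For $P\in K[z_1,\ldots,z_r,Y]$, define the polynomial
$$P^*=P\bigl(\bff(z),Y^d/B(z)\bigr)\prod_iQ^{(i)}(z_i)^{(1+|n_i|)\deg P}.$$
It satisfies $\deg P^*\le C\deg P$, $s(P^*)\le Cs(P)$ and $T(P^*)=eT(P)$. It vanishes at $x(\mathbf z_k)$ whenever $P$ vanishes at $x(\mathbf z_{k+1})$.

\begin{lemma}\label{lem:notinv}
If $T(P)>\deg P$, then $P\nmid P^*$.
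\end{lemma}
\begin{proof}
Extend $\ord$ to a valuation $v$ on an algebraic closure of the fraction field of $\C[[z]]$. Let $\Sigma$ be the finite set of values $v(\eta-\Psi)$, where $\eta$ runs over the roots of $P$ as a polynomial in $Y$.

Since $v(\Psi)=0$, the least valuation of a coefficient is the same for $P(z,\Psi+y)$ as for $P(z,y)$. It is therefore at most $\deg P$. The constant coefficient of $P(z,\Psi+y)$ has the larger valuation $T(P)$. By the Newton polygon, $\Sigma$ has a positive element. Let $\tau=v(\eta-\Psi)$ be the least one.

Substituting $\bff(z)$ for $z$ multiplies the order of every series by $e$. So the roots $y$ of $P(\bff(z),\Psi\circ\bff+y)$ have valuations in $e\Sigma$. If $P\mid P^*$, one of these roots is $(\eta^d-\Psi^d)/B$. Its valuation is $\tau$, since $\tau>0$ and the residue field has characteristic zero. Hence $\tau/e\in\Sigma$, contrary to the choice of $\tau$.
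\end{proof}

\subsection{Case (a)}
Let $k$ be large and put $\nu=k(d/e)^k$. By $(\ast_r)$ we can fix $\epsilon$ with
$$(2r+1)\log(d/e)<\epsilon<\epsilon_r\le\log d.$$
In particular, $\nu^{r+1}\le d^k$.

Apply Lemma~\ref{lem:aux}(a) with $L=\lceil C\nu^r\rceil$, where $C$ is so large that the order of vanishing is at least $\nu L$. Since order and degree are additive, some irreducible factor $P$ of the resulting polynomial satisfies
$$T(P)\geq\nu\deg P,\qquad\deg P\le C\nu^r,\qquad s(P)\le C\nu^{r+1}.$$
If $P$ were nonzero at $x(\mathbf z_k)$ or at $x(\mathbf z_{k+1})$, then Lemma~\ref{lem:aux}(b) would give $kd^k\le C(d^k+\nu^{r+1})$. This is false for large $k$. So $P$ and $P^*$ both vanish at $x(\mathbf z_k)$.

By Lemma~\ref{lem:notinv}, $P\nmid P^*$. Eliminating $Y$ by Lemma~\ref{lem:size}(b), we obtain a nonzero $\rho\in K[z_1,\ldots,z_r]$ with
$$\rho(\mathbf z_k)=0,\qquad s(\rho)\le C\nu^{2r+1}\le\exp(\epsilon k).$$
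As this holds for every large $k$, it contradicts Proposition~\ref{prop:zero}.

\subsection{Case (b)}
Here $r=2$. Put $g_i=-\log|\phi_{f_i}(a_i)|$; these are the rates in \eqref{eq:points}.

\emph{Suppose that $g_1/g_2$ is irrational.} We first note that
\begin{equation}\label{eq:mult}
T(P)\le C(\deg P)^2\qquad\text{for every }P\neq0.
\end{equation}
It is enough to check this for irreducible $P$ with $T(P)>\deg P$. In that case Lemmas~\ref{lem:notinv} and \ref{lem:size}(b) give a nonzero $\rho(z)\in(P,P^*)$ of degree at most $C(\deg P)^2$. Substituting $Y=\Psi$ shows that $\ord\rho\geq T(P)$, which proves \eqref{eq:mult}.

Let $q$ be the denominator of a convergent of $g_1/g_2$, with $q$ large. Then $|\mu\cdot g|\geq c/q$ for all nonzero $\mu\in\Z^2$ of sup norm less than $q$. Take $P$ from Lemma~\ref{lem:aux}(a) with $L=\lfloor c\sqrt q\rfloor$, and put $T=T(P)$. By \eqref{eq:mult}, we can choose this last constant so that $C_1T<q$. We also have $T\geq cq^{3/4}$.

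By Lemma~\ref{lem:aux}(c), $P(x(\mathbf z_k))\neq0$ for some $k$ with $e^k\asymp qT$. Lemma~\ref{lem:aux}(b) then gives $(d/e)^k\geq cT/\sqrt q$. Consequently
$$(d/e)^{7k}\geq c\,T\cdot T^6q^{-7/2}\geq c\,Tq\geq c\,e^k.$$
Since $k\to\infty$ with $q$, this contradicts $e^8>d^7$.

\emph{Suppose that $g_1/g_2=p/q$ with $p,q$ positive integers.} Because $f_i$ and $a_i$ are real, $\phi_{f_i}(a_i)^{e-1}$ is real. So $\phi_{f_i}(f_i^k(a_i))=\zeta_{i,k}\exp(-g_ie^k)$, where the $\zeta_{i,k}$ are roots of unity that are eventually periodic in $k$. On a suitable arithmetic progression of $k$ they take constant values $\zeta_1,\zeta_2$, which we adjoin to $K$. On this progression,
$$\mathbf z_k=x'(t_k),\quad\text{where}\quad x'(t)=\bigl(\psi_{f_1}(\zeta_1t^p),\psi_{f_2}(\zeta_2t^q)\bigr),\quad t_k=\exp(-g_1e^k/p).$$
The two entries of $x'$ are algebraically independent. Otherwise these $\mathbf z_k$ would lie on a curve, and the whole orbit would lie on finitely many curves.

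Apply Lemma~\ref{lem:aux} to $x'$, in one variable. We get $P$ of degree at most $L$ and order $T\geq cL^2$, with $P(\mathbf z_k)\neq0$ for some $k$ in the progression satisfying $e^k\asymp T$. Then $(d/e)^k\geq cT/L\geq ce^{k/2}$. Letting $L\to\infty$ contradicts $e^3>d^2$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of the corollaries and further comments}

\subsection{Proof of Corollary~\ref{cor:H}}
For each embedding $\sigma:K\to\C$, choose a coordinate over $\Qbar$ in which the orbit of $\sigma(a)$ under $\sigma(f)$ tends to $0$. Choose these coordinates compatibly with complex conjugation; in particular, choose a real coordinate when $\sigma$ is real. This gives $r$ attracted pairs $(f_\sigma,a_\sigma)$.

For large $k$, the product $\prod_\sigma\Psi_{f_\sigma}(f_\sigma^k(a_\sigma))$ is real, so it equals its absolute value up to sign. By \S\ref{sec:heights}, $\hat H_f(a)^r$ is therefore a nonzero algebraic multiple of $\prod_\sigma\theta_{f_\sigma}(a_\sigma)$. All the exponents and all the canonical heights are positive, so Theorem~\ref{thm:main} shows that this product is transcendental.\qed

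\subsection{Proof of Corollary~\ref{cor:h}}
As above, $\hat H_{f_i}(a_i)/\theta_{f_i}(a_i)$ is algebraic. Each equivalence class has one element. By Theorem~\ref{thm:main}, $\prod_i\hat H_{f_i}(a_i)^{n_i}$ is transcendental for all integers $n_i$ that are not all zero. This is the first assertion. The second follows because two rational numbers are linearly dependent over $\Q$.\qed

\subsection{Proof of Corollary~\ref{cor:ex}}
The map $f=z^n+1/z$ has degree $d=n+1$ and good reduction everywhere. The fixed point $\infty$ has local degree $e=n$, and all other local degrees are at most $2$. So $f$ has no exceptional point, and $1/f(1/z)\in\cR_{n+1,n}$.

As $n$ is odd, every real $z\neq0$ satisfies $|f(z)|=|z|^n+|z|^{-1}>\max\{|z|,1\}$. Hence its orbit tends to $\infty$ without reaching it. Parts (i) and (ii) now follow from Corollary~\ref{cor:H}, because $n^3>(n+1)^2$ for $n\geq3$.

For $n\geq5$ we have $n^8>(n+1)^7$. By Corollary~\ref{cor:h} in case (b), all $a\in\Q^*$ with $\hat h_f(a)\in\Q$ are equivalent to one another. Say that $a$ \emph{escapes at} a prime $p$ if $f^k(a)\to\infty$ $p$-adically. By Lemma~\ref{lem:equiv}(a) and the description of the local degrees, equivalent points escape at the same primes.

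By good reduction, $a$ escapes at $p$ exactly when its orbit modulo $p$ reaches $\infty$. Modulo $3$, the points $\pm1$ form a cycle and $0$ maps to $\infty$. So $1$ and $3$ are inequivalent, which gives the last assertion of (iii).

Finally, let $\mathcal P$ be the set of primes modulo which $z^{n+1}-z^2+1$ has a root. It has positive density, by Chebotarev's theorem. For $p\in\mathcal P$, such a root is a finite fixed point of $f$ modulo $p$. Points in its residue class do not escape at $p$, whereas points in the residue class of $\infty$ do. Hence each equivalence class misses a residue class in $\bP^1(\mathbb F_p)$ for every $p\in\mathcal P$.

Rational numbers ordered by height are equidistributed in any finite product of the sets $\bP^1(\mathbb F_p)$. So an equivalence class has upper density at most $\prod_{p\in\mathcal P}\bigl(1-\frac1{p+1}\bigr)=0$.\qed

\subsection{Further comments}
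Proposition~\ref{prop:zero} holds for every local degree $e\geq2$. The lower bounds on $e$ enter only when we compare $\epsilon_r$ with the size of the auxiliary polynomials, and the constant $200$ has not been optimized. It would be interesting to remove the dependence on $r$, since a single non-polynomial map could then be treated over number fields of every degree. Orbits attracted to a cycle that is not superattracting converge far too slowly for this method. Transcendence of $\hat h_f(a)$ also needs a different idea, even for escaping orbits of non-integrable polynomials.

\end{document}
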